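\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\p{\partial}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\cO{\mathcal O}
\def\cN{\mathcal N}
\def\cC{\mathcal C}
\def\cR{\mathcal R}
\def\cK{\mathcal K}
\def\cE{\mathcal E}
\def\e{\mathbf e}

\begin{document}
\title{Subsonic fronts and the inverse shock problem for three dimensional compressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In plane symmetric gas dynamics, and in linear acoustics in any dimension, a sound wave cannot have a subsonic front. We prove that smooth solutions of the three dimensional compressible Euler equations can. For every genuinely nonlinear equation of state and every subsonic speed $V$, there are arbitrarily small $C^\infty$ irrotational flows which are at rest on one side of a plane moving with speed $V$, and which are not at rest near any point of that plane. Any weak sound wave can be stopped in this way within a thin layer. As a consequence, uniqueness fails in the inverse shock problem: a shock front and the state ahead of it do not determine the smooth flow behind it, even for a planar shock of constant strength. The proof uses a separation of characteristic data into a free part and a part determined by transport equations, resembling that in Wang--Yu--Yu \cite{WYY}. We use the free part as a control.
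\end{abstract}

\tableofcontents

\section{Introduction to the front problem for Euler equations}

The density $\rho$, velocity $v$ and entropy $s$ of an ideal gas in $\R^3$ satisfy
\begin{equation}\label{euler}
(\p_0+v\cdot\nabla)\rho=-\rho\nabla\cdot v,\qquad
(\p_0+v\cdot\nabla)v=-\rho^{-1}\nabla p,\qquad
(\p_0+v\cdot\nabla)s=0 .
\end{equation}
Here $x^0$ is the time, $p=p(\rho,s)$ is smooth, and $c^2=\p_\rho p>0$. We fix a state of rest $(\bar\rho,0,\bar s)$ with $\bar\rho>0$ and sound speed $\bar c$. We assume genuine nonlinearity there:
\begin{equation}\label{GN}
\p_\rho(\rho c)(\bar\rho,\bar s)\neq0 .
\end{equation}
Every polytropic gas satisfies \eqref{GN}.

\subsection{Characteristic hypersurfaces and fronts}

At the state of rest, the characteristic polynomial of \eqref{euler} is $\xi_0^3(\xi_0^2-\bar c^{\,2}|\xi|^2)$. The moving plane
\[
H_V=\{x^3=Vx^0\}
\]
is therefore characteristic for sound when $|V|=\bar c$, characteristic for vorticity and entropy when $V=0$, and non-characteristic otherwise. We call a hypersurface a \emph{front} of a smooth solution if the gas is at rest on one side of it and is not at rest in any neighborhood of any of its points.

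Sonic planes are fronts of simple waves. Supersonic planes are never fronts, by finite speed of propagation. A jump in a derivative of the solution can only travel along a characteristic hypersurface. None of these facts applies to a $C^\infty$ solution and a subsonic plane.

\subsection{The problem and the result}

The question is whether the front of a smooth sound wave has to move at the speed of sound. The answer is no.

\begin{theorem}[Rough version]\label{rough}
Assume \eqref{GN}, and let $|V|<\bar c$. On any ball in $\R^{1+3}$ centered at the origin there are $C^\infty$ solutions of \eqref{euler}, arbitrarily close to the state of rest in $C^1$, such that
\begin{itemize}
\item[1)] $\operatorname{curl}v=0$ and $s=\bar s$;
\item[2)] $(\rho,v)=(\bar\rho,0)$ for $x^3\ge Vx^0$;
\item[3)] $(\rho,v)\not\equiv(\bar\rho,0)$ in every neighborhood of every point of $H_V$ in the ball.
\end{itemize}
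\end{theorem}

\begin{remark}
The precise version, Theorem \ref{main}, also prescribes the flow behind the front. Outside a thin layer it agrees, to leading order in the amplitude, with any given linear sound wave. That wave may be heading straight for the front.
\end{remark}

\begin{remark}
For a polytropic gas and $V\ne0$, the system is analytic, $H_V$ is non-characteristic, and the Cauchy data on $H_V$ are constant. So Holmgren's uniqueness theorem does not extend to \eqref{euler}. The result is local in spacetime, and we do not treat curved fronts.
\end{remark}

\subsection{Motivations}

That a region of constant state is bounded by characteristics is a basic principle of one dimensional gas dynamics \cite{CF}. In several dimensions, the blow-up arguments of Sideris \cite{Sid} and of Klainerman--Wang--Yang--Yu \cite{KWYY} take place behind a sound cone which encloses the disturbance. It is natural to ask whether a smooth disturbance must actually reach such a cone.

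A second motivation is the \emph{inverse shock problem}. One prescribes a shock front and the state ahead of it. The Rankine--Hugoniot conditions then give Cauchy data on the rear side of the front, and one asks for the flow behind it. With analytic data, this is the basis of the inverse method for bow shocks \cite{GL}. In one dimension it leads to the inverse piston problem, solved by Li--Wang \cite{LW}. A shock is subsonic relative to the gas behind it. Uniqueness among smooth flows is thus a question about subsonic fronts.

\subsection{Earlier work}

For linear equations with analytic coefficients, Holmgren's theorem gives uniqueness across every non-characteristic hypersurface \cite[Section 8.6]{HoI}. For wave operators, analyticity in time suffices \cite{Ta,RZ}. For smooth coefficients one has H\"ormander's theorem on strongly pseudoconvex hypersurfaces \cite[Chapter 28]{HoI}, which does not cover planes. Alinhac--Baouendi \cite{AB} constructed a smooth complex potential $b$ for which $\Box+b$ has a nonzero solution supported on one side of a timelike plane; see also \cite{GS}. In that construction the potential is defined from the solution.

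For nonlinear analytic equations, M\'etivier proved uniqueness for scalar first order equations \cite{Me85} and found systems for which it fails \cite{Me93}; see also H\"ormander \cite{Ho93}. These are the closest earlier results. Laurent--Loyola \cite{LL} point out that the operators in M\'etivier's counterexample are not wave operators, and that no nonlinear Holmgren theorem is known beyond scalar first order equations. We know of no earlier published counterexample for the Euler equations. Here the equation is given, and no coefficient or force can be adjusted.

A related construction appears in \cite{WYY}. There a hypersurface is prescribed, and fluid data are constructed which make it a sound cone. Part of the data is free. The rest, including all transversal derivatives, follows recursively from equations along the generators. We use a similar division on many characteristic hyperplanes at once, in the form given by geometric optics \cite{Lax}. No theorem of \cite{WYY} is needed.

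Several other ideas are borrowed. Cancelling an error by the interaction of faster oscillations goes back to Nash \cite{Nash} and, for fluids, to De Lellis--Sz\'ekelyhidi \cite{DS}. Layers of increasing frequency which accumulate at a plane appear in \cite{AB}. The generation of low frequency sound by two beams is Westervelt's parametric array \cite{We}. Gaining control through nonlinear interactions, or by linearizing around an auxiliary solution, is familiar from \cite{AS,Co}. Interactions of sound waves are used for an inverse problem for \eqref{euler} in \cite{UYZ}.

\subsection{Application to the inverse shock problem}

\begin{corollary}\label{shock}
Consider a planar shock between two constant states. Assume that it is subsonic relative to the state behind it, and that this state satisfies \eqref{GN}. This includes every admissible shock in a polytropic gas. On any ball centered on the front there are infinitely many weak solutions of the Euler equations, smooth up to the front on each side, such that
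\begin{itemize}
\item[1)] the front and the flow ahead of it are those of the given shock;
\item[2)] behind the front, the flow agrees with the given constant state to infinite order at the front, but is not constant near any point of it.
\end{itemize}
\end{corollary}

\begin{proof}
Pass to the rest frame of the gas behind the shock. It occupies $\{x^3<Vx^0\}$ with $0<V<\bar c$. Replace it by a flow from Theorem \ref{rough}. The traces on the front do not change, so the Rankine--Hugoniot and entropy conditions still hold. These flows are non-constant and arbitrarily close to the constant state, so there are infinitely many.
\end{proof}

\subsection{The plane symmetric case, and what changes in three dimensions}

In a plane symmetric isentropic flow, the two Riemann invariants are constant along curves of speed $v\pm c$. Near a subsonic front both families cross the front. Both invariants therefore take their rest values on both sides, which is a contradiction.

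In three dimensions there are sound rays parallel to $H_V$. Let $z$ be a coordinate transversal to $H_V$. A high frequency wave along such rays has a free profile in $z$. Its transport equations are local in $z$, so it stays in a thin layer. We fill a layer with such waves, called \emph{pumps}, and add much weaker ones, called \emph{signals}. Their interaction acts as a low frequency force, and the profiles of the signals allow us to prescribe that force.

A pump and a signal produce a spacelike frequency. Timelike frequencies require two pumps and a signal. The leading terms of this triple interaction cancel, and the main computation (Lemma \ref{symbol}) finds the first term that survives. In this way one layer stops an incoming wave up to a far smaller error. A second layer stops that error, and so on. The layers accumulate at $H_V$.

\section{Potential flow and the precise form of the result}

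\subsection{The equation for the potential}

Choose units with $\bar\rho=\bar c=1$ and fix $s=\bar s$. Let $\mathfrak p$ be the pressure as a function of the enthalpy $\int_1^\rho p'(r)\,dr/r$. Then $\mathfrak p'=\rho$ and $\mathfrak p''=\rho/c^2$. Hence
\[
\mathfrak p'(0)=\mathfrak p''(0)=1,\qquad \mathfrak p'''(0)=3-\kappa,\qquad \kappa:=2+p''(1),
\]
and \eqref{GN} says that $\kappa\ne0$. For a potential $\phi$ with small gradient, put
\begin{equation}\label{bern}
v=\nabla\phi,\qquad \rho=\mathfrak p'\big(-\p_0\phi-\tfrac12|\nabla\phi|^2\big).
\end{equation}
The momentum equation then holds identically.

For covectors, let $X\cdot Y$ be the Minkowski product of signature $(-,+,+,+)$, extended bilinearly to complex covectors, and let $a(X)=X(\p/\p x^0)$. The continuity equation is the Euler--Lagrange equation of $\ell(\p\phi)$, where
\begin{align*}
\ell(X)&=\mathfrak p\big(-a(X)-\tfrac12X\cdot X-\tfrac12a(X)^2\big)+a(X)-\mathfrak p(0)\\
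&=-\tfrac12X\cdot X+\tfrac16T_3(X,X,X)+\tfrac1{24}T_4(X,X,X,X)+O(|X|^5).
\end{align*}
The forms $T_3,T_4$ are symmetric, and Taylor expansion gives
\begin{equation}\label{T3}
T_3(X,Y,Z)=\kappa\,a(X)a(Y)a(Z)+a(X)\,Y\cdot Z+a(Y)\,Z\cdot X+a(Z)\,X\cdot Y.
\end{equation}
The quartic term is a polynomial in $a(X)$ and $X\cdot X$. So there are constants $\alpha_0,\beta_0$ with
\begin{equation}\label{T4}
T_4(K,L,L,L)=\alpha_0\,a(K)+\beta_0\,K\cdot L\qquad\text{whenever } L\cdot L=0,\ a(L)=1 .
\end{equation}
With $n^\mu=\p_{X_\mu}(\ell+\frac12X\cdot X)$, the equation is
\begin{equation}\label{P}
P(\phi):=\Box\phi-\cN(\phi)=0,\qquad \cN(\phi)=\p_\mu\big(n^\mu(\p\phi)\big).
\end{equation}
The quadratic and cubic parts of $\cN$ are $Q(\phi,\phi)$ and $Q_3(\phi)$, where
\[
Q(\phi,\psi)=\tfrac12\p_\mu T_3(dx^\mu,\p\phi,\p\psi),\qquad
Q_3(\phi)=\tfrac16\p_\mu T_4(dx^\mu,\p\phi,\p\phi,\p\phi).
\]

\subsection{Coordinates adapted to the front}

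Let $\Gamma=(1-V^2)^{-1/2}$. We make two Lorentz changes of coordinates:
\begin{gather*}
t^\flat=\Gamma(x^0-Vx^3),\qquad y^\flat=(x^1,x^2),\qquad z=\Gamma(x^3-Vx^0),\\
t=\frac{3t^\flat+y_1^\flat}{\sqrt8},\qquad y_1=\frac{t^\flat+3y^\flat_1}{\sqrt8},\qquad y_2=y_2^\flat .
\end{gather*}
Then $H_V=\{z=0\}$ and $\Box=-\p_t^2+\Delta_y+\p_z^2$. We write $(\tau,\eta,\zeta)$ for the covector $\tau\,dt+\eta\cdot dy+\zeta\,dz$. Its components in the intermediate coordinates are $(\tau^\flat,\eta^\flat,\zeta)$, where
\[
\tau^\flat=\frac{3\tau+\eta_1}{\sqrt8},\qquad \eta_1^\flat=\frac{\tau+3\eta_1}{\sqrt8},\qquad \eta_2^\flat=\eta_2,
\qquad\text{and}\qquad a(\tau,\eta,\zeta)=\Gamma(\tau^\flat-V\zeta).
\]
The only purpose of the second change is to obtain the first two of the following bounds:
\begin{equation}\label{arith}
|\tau^\flat|\ge\tfrac16,\qquad|\eta^\flat|\ge\tfrac16,\qquad\big|\tau^2-|\eta|^2\big|\ge\tfrac14
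\qquad\text{for }\tau\in\Z+\tfrac12,\ \eta\in\Z^2 .
\end{equation}
We work on $M=I\times\T^2\times\R$, with $t\in I=[-1,1]$ and $y\in\T^2=(\R/2\pi\Z)^2$.

\subsection{The Cauchy problem}

Only the spacetime gradient $\p\phi$ matters. For $S\subset\R$ we set
\[
|\phi|_m=\|\p\phi(0)\|_{H^m},\quad
\|\phi\|_m=\sum_{|\alpha|\le m}\sup_{t\in I}\|\p^\alpha\p\phi(t)\|_{L^2},\quad
[\phi]_S=\sup_{t\in I}\|\p\phi(t)\|_{L^2(\T^2\times S)} .
\]
We use the standard local theory of quasilinear wave equations \cite[Section 6.4]{Ho97}, \cite[Chapter 2]{Maj} in the following form. There is $\varepsilon_0>0$ such that:
\begin{itemize}
\item[(C1)] Data with $\p\phi(0)\in H^\infty$ and $|\phi|_3\le\varepsilon_0$ launch a smooth solution of \eqref{P} on $M$. It satisfies $\|\phi\|_m\le C_m|\phi|_m$ for all $m\ge3$.
\item[(C2)] If $\phi,\tilde\phi$ are smooth and $\|\phi\|_3,\|\tilde\phi\|_3\le2C_3\varepsilon_0$, then
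\[
\|\phi-\tilde\phi\|_0\lesssim|\phi-\tilde\phi|_0+\sup_{t\in I}\|P(\phi)-P(\tilde\phi)\|_{L^2}.
\]
\end{itemize}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\kappa\ne0$, $|V|<1$ and $0<d_*<1$. Let $\psi$ solve $\Box\psi=0$ on $M$, with $\p\psi(0)\in H^\infty$. For every sufficiently small $\varepsilon>0$ there is a $C^\infty$ solution $\phi$ of \eqref{P} on $M$ such that
\begin{itemize}
\item[1)] $\phi=0$ for $z\ge0$;
\item[2)] every point of $M\cap\{z=0\}$ lies in the support of $\p\phi$;
\item[3)] $[\phi-\varepsilon\psi]_{(-\infty,-d_*]}\lesssim\varepsilon^2$, and $\|\phi\|_3\to0$ as $\varepsilon\to0$.
\end{itemize}
\end{theorem}

Theorem \ref{rough} follows. Indeed, $\{|t|<1\}$ contains a ball around the origin, and \eqref{P} is invariant under $\phi\mapsto R\phi(\cdot/R)$. By \eqref{bern}, the gas is at rest exactly where $\p\phi=0$.

\section{Construct one layer}\label{layer}

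\subsection{Parameters and orders}

Let $N$ be large, and put
\[
\mu=N^3,\qquad\Lambda=N^b,\qquad\delta=N^{-q/10}.
\]
The letter $C$ in an \emph{exponent} denotes an absolute constant, independent of $b$, $q$ and $J$. Only finitely many such exponents occur. We first fix $b$ so large that $N^C\Lambda^{-1/2}\le N^{-1}$ for those that occur as powers of $N$. We then fix $q_0$ so large that, for $q\ge q_0$,
\begin{equation}\label{small}
\Lambda^C\delta^{1/2}\le N^{-1}.
\end{equation}
Next we take an integer $J\ge q$, and finally $N$ large. Implicit constants may depend on $b,q,J$, but not on $N$. We abbreviate $O(N^C\Lambda^{-r})$ by $O_*(\Lambda^{-r})$.

For a positive function $\varpi(z)$, we write
\begin{align*}
f=\cO(\varpi)\quad&\text{if}\quad|\p_{t,y}^\alpha\p_z^jf|\le C_{\alpha,j}\Lambda^{|\alpha|}N^j\varpi\quad\text{for all }\alpha,j,\\
f=\cO_s(\varpi)\quad&\text{if}\quad|\p_{t,y}^\alpha\p_z^jf|\le C_{\alpha,j}N^{|\alpha|+j}\varpi\quad\text{for all }\alpha,j.
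\end{align*}
Let $Z=[z_0,z_0+d]$ with $N^{-1/2}\le d\le1$, and let $Z'=[z',z'']$ be its middle third. The goal of this section is the following statement.

\begin{proposition}\label{shield}
Let $u=\cO_s(\delta^4)$ be a real function on $I\times\T^2\times Z$ such that $E:=P(u)$ vanishes for $z\notin Z'$. For large $N$ there is a smooth real function $W$ on $M$ such that
\begin{itemize}
\item[1)] $\p W=\cO(\Lambda^C\delta)$, and $\p W$ is supported in $\{z_0<z<z_0+d\}$;
\item[2)] $P(u+W)=\cO(\Lambda^CN^{-J})$ for $z\in Z$;
\item[3)] $\|\p(u+W)\|_{L^2(\mathfrak B\times Z')}\ge\delta$ for every ball $\mathfrak B\subset I\times\T^2$ of radius $1/N$.
\end{itemize}
\end{proposition}

During the construction we multiply $u$ by a cutoff in $z$, supported in $Z$ and equal to $1$ within distance $d/4$ of $Z'$. Thus $u=\cO_s(\delta^4)$ on all of $M$. We keep the original $E$. We use the weight
\[
\omega(z)=\frac{\delta}{(1+e^{N(z'-z)})(1+e^{N(z-z'')})}.
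\]
It is comparable to $\delta e^{-N\operatorname{dist}(z,Z')}$. Moreover $\omega=\cO(\omega)$, $\omega^{-1}=\cO(\omega^{-1})$, and $E=\cO(N^2\delta^2\omega^2)$. Below, $\varpi$ denotes a constant multiple of a power of $\omega$.

\medskip\noindent\emph{A calculus in $z$.}
Let $D=-i\p_z$. Let $m(t,y;\zeta_1,\dots,\zeta_r)$ be holomorphic for $|\zeta_l|<N^2$, with $|\p_{t,y}^\alpha m|\le C_\alpha\Lambda^{|\alpha|}\mathsf m$. For functions $f_l(z)=\cO(\varpi_l)$, define
\[
m[f_1,\dots,f_r]=\sum_{|\beta|\le J}\frac{\p_\zeta^\beta m(t,y;0)}{\beta!}\prod_lD^{\beta_l}f_l .
\]
By Cauchy's inequalities, the term with index $\beta$ is $\cO(N^{-|\beta|}\mathsf m\prod\varpi_l)$. In particular,
\begin{equation}\label{calc}
m[f_1,\dots,f_r]=\cO\Big(\mathsf m\prod\varpi_l\Big).
\end{equation}
We write $\approx$ for equality of multilinear expressions up to $\cO(\Lambda^CN^{-J}\prod\varpi_l)$. Suppose $\mathsf m\le\Lambda^C$. Up to $\approx$, products correspond to products of symbols, and $D$ corresponds to multiplication by $\sum\zeta_l$, since only terms with $|\beta|>J$ are dropped. A polynomial symbol $F(\sum\zeta_l)$ of degree at most $J$ gives exactly $F(D)\prod f_l$.

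For a covector $K=(K_0,K_y,K_z)$ put $\e_K=e^{i(K_0t+K_y\cdot y)}$. All constructions below commute with complex conjugation, so real inputs give real outputs.

\subsection{Remove the high frequencies}

The set of \emph{low frequencies} is
\[
\cK=\big\{k=(\tau,\eta):\ \tau\in\Z+\tfrac12,\ 0<\tau\le2\mu,\ \eta\in\Z^2,\ |\eta|\le\mu\big\}.
\]
It has $O(\mu^3)$ elements. Put $\e_k=e^{i(\tau t+\eta\cdot y)}$ and $\zeta_k^2=\tau^2-|\eta|^2$, so that
\[
\Box(\e_kg(z))=\e_k(\zeta_k^2-D^2)g.
\]
By \eqref{arith}, each $k\in\cK$ is either \emph{timelike}, with $\zeta_k^2\ge\frac14$, or \emph{spacelike}, with $\zeta_k^2\le-\frac14$.

\begin{lemma}\label{high}
For real $R=\cO(\varpi)$ there are $R_k(z)=\cO(\varpi)$ and $GR=\cO(\Lambda^C\varpi)$, linear in $R$, with
\[
R=\Box GR+\sum_{k\in\cK}(R_k\e_k+\mathrm{c.c.})+\cO(\Lambda^CN^{-J}\varpi).
\]
If $R$, real or complex, has only $y$-frequencies of length greater than $\mu$, this holds without the sum, and $GR$ has the same $y$-frequencies.
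\end{lemma}

\begin{proof}
Expand $R$ in a Fourier series in $y$. The coefficients $R_\eta(t,z)$ gain any power of $(1+|\eta|/\Lambda)^{-1}$.

For $|\eta|>\mu$, let $Sf=-|\eta|^{-1}\int_0^t\sin(|\eta|(t-t'))f(t')\,dt'$ and
\[
h_\eta=\sum_{n<J}(-S\p_z^2)^nSR_\eta .
\]
Then $(-\p_t^2-|\eta|^2+\p_z^2)h_\eta=R_\eta+\p_z^2(-S\p_z^2)^{J-1}SR_\eta$. If each $t$-derivative is counted as a factor $|\eta|+\Lambda$, then $S$ gains $|\eta|^{-1}$. So $S\p_z^2$ gains $N^2/\mu=N^{-1}$.

For $|\eta|\le\mu$, extend $R_\eta$ in $t$ to a function with compact support in $(-\pi,\pi)$, by Seeley's operator \cite{See}, which is bounded on every $C^l$. Expand it in the functions $e^{i\tau t}$, $\tau\in\Z+\frac12$. The coefficients $R_k$ are $\cO(\varpi)$ and gain any power of $(1+|\tau|/\Lambda)^{-1}$. Those with $|\tau|\le2\mu$ form the sum in the statement. For $|\tau|>2\mu$ we have $\zeta_k^2\ge3\mu^2$, and we use $\e_k\sum_{n<J}\zeta_k^{-2n-2}D^{2n}R_k$. Summing over all modes costs a factor $\Lambda^C$.
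\end{proof}

\subsection{Choose the characteristic hyperplanes}

To each $k=(\tau,\eta)\in\cK$ we attach a unit vector $\theta\in\R^2$ and a polynomial $F_k(\zeta)$.

If $k$ is spacelike, choose $\theta$ with $\theta\cdot\eta=\tau$, and put $F_k(\zeta)=a(\tau,\eta,\zeta)$.

If $k$ is timelike, take a unit vector $\theta^\flat$, to be fixed in Lemma \ref{nonzero}, and put
\[
L=\Gamma^{-1}(dt^\flat+\theta^\flat\cdot dy^\flat),\qquad e=(\theta^\flat)^\perp\cdot dy^\flat .
\]
Then $L$ is null and $a(L)=1$. Define $\theta$ by $L=L_0(1,\theta,0)$; here $L_0>0$ is comparable to $1$. For a covector $K$ write $A=a(K)$, $\nu=K\cdot L$ and $K_e=K\cdot e$. With $\alpha=\alpha_0+8\kappa$ and $\beta=\beta_0+6$, set
\begin{equation}\label{F}
F(K)=\kappa^2A\big(2A\nu+K_e^2-\tfrac14K\cdot K\big)+\nu^2(\alpha A+\beta\nu),\qquad F_k(\zeta)=F(\tau,\eta,\zeta).
\end{equation}
Note that
\begin{equation}\label{lambda}
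\lambda:=\tau-\theta\cdot\eta\ge\tau-|\eta|\ge\frac1{12\mu},\qquad(\tau,\eta,\zeta)\cdot L=-L_0\lambda .
\end{equation}
In both cases, $F_k$ has degree at most $3$ and coefficients $O(N^C)$.

\begin{lemma}\label{nonzero}
The directions can be chosen so that $\Delta_k:=F_k(\zeta_k)F_k(-\zeta_k)$ satisfies $|\Delta_k|\ge N^{-C}$ for all $k\in\cK$.
\end{lemma}

\begin{proof}
Let $A_\pm=a(\tau,\eta,\pm\zeta_k)$. Since $\zeta_k^2=(\tau^\flat)^2-|\eta^\flat|^2\le(\tau^\flat)^2$, we have
\[
A_+A_-=\Gamma^2\big((\tau^\flat)^2-V^2\zeta_k^2\big)\ge(\tau^\flat)^2\ge\tfrac1{36}.
\]
This settles the spacelike case.

In the timelike case put $x=\theta^\flat\cdot\eta^\flat$. For $K=(\tau,\eta,\pm\zeta_k)$ we have
\[
K\cdot K=0,\qquad\nu=\Gamma^{-1}(x-\tau^\flat),\qquad K_e^2=|\eta^\flat|^2-x^2 .
\]
So $\Delta_k$ is a polynomial in $x$ of degree at most $6$. Its value at $x=\tau^\flat$ is $\kappa^4A_+A_-\zeta_k^4$, which is bounded away from zero. Since $|\tau^\flat|\lesssim\mu$, its maximum modulus on $[-\frac16,\frac16]$ is $\gtrsim\mu^{-6}$. By \eqref{arith}, every $x$ in this interval is attained by some $\theta^\flat$.
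\end{proof}

A \emph{carrier} $j$ is a pair $(\eta_j,\iota_j)$, with $\eta_j\in\Z^2\setminus\{0\}$ and $\iota_j=\pm1$. Its negative $-j$ is $(-\eta_j,-\iota_j)$. It defines the null covectors
\[
\xi_j(\zeta)=\big(\iota_j(|\eta_j|^2+\zeta^2)^{1/2},\ \eta_j,\ \zeta\big).
\]
The hyperplanes with conormal $\xi_j(0)$ are characteristic, and $z$ is constant along their generators.

To each $k\in\cK$ we attach a \emph{group} of carriers, depending on parameters $n,n'\in[\Lambda,2\Lambda]$.
\begin{itemize}
\item For spacelike $k$, the group is a \emph{pair}. It has a pump $(\pi,+)$ and a signal $(\eta-\pi,-)$, where $\pi$ is a lattice point nearest to $n\theta$.
\item For timelike $k$, the group is a \emph{triad}. It has pumps $(\pi,+)$, $(\pi',+)$ and a signal $(\eta-\pi-\pi',-)$. Here $\pi,\pi'$ are lattice points nearest to $n\theta+m\theta^\perp$ and $n'\theta-m\theta^\perp$, where $m^2=2\lambda nn'/(n+n')$.
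\end{itemize}
The negatives of pumps, signals and groups are given the same names. We use no other carriers. All of them have $|\eta_j|$ comparable to $\Lambda$.

\begin{lemma}\label{carriers}
The parameters can be chosen so that the following hold.
\begin{itemize}
\item[1)] For the group attached to $k=(\tau,\eta)$, and for $|\zeta_j|<N^2$, the covector $K=\sum\xi_j(\zeta_j)$ equals $(\tau,\eta,\sum\zeta_j)+O_*(\Lambda^{-1/2})$.
\item[2)] The sum of the $y$-frequencies has length greater than $\mu$ for:
two carriers, unless they are opposite or form a pair; any three pumps; two pumps and the signal of a triad, unless they form that triad.
\end{itemize}
\end{lemma}

\begin{proof}
Only the time component in 1) needs proof. The variables $\zeta_j$ change it by $O(N^4/\Lambda)$. For a pair,
$|\pi|-|\pi-\eta|=\theta\cdot\eta+O(\mu^2/\Lambda)$. For a triad, $m=O((\mu\Lambda)^{1/2})$. Up to $O_*(\Lambda^{-1/2})$ we then have
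\[
|\pi|=\theta\cdot\pi+\frac{m^2}{2n},\qquad|\pi'|=\theta\cdot\pi'+\frac{m^2}{2n'},\qquad
|\pi+\pi'-\eta|=\theta\cdot(\pi+\pi'-\eta).
\]
The time component is thus $\theta\cdot\eta+\lambda=\tau$, up to the same error.

For 2), list the vectors $\pi,\pi'$ of all the groups as $\pi_1,\pi_2,\dots$. It suffices to arrange that
\[
\Big|\sum c_i\pi_i\Big|\ge10\mu\qquad\text{for all integers $c_i$ with }0<\sum|c_i|\le4 .
\]
Choose the groups one at a time. The earlier pumps give $O(\mu^{12})$ combinations $X$. Since $\theta\cdot\pi=n+O(1)$ and $\theta\cdot\pi'=n'+O(1)$, it is enough to avoid the sets $|cn+c'n'+\theta\cdot X|\le11\mu$ with $0<|c|+|c'|\le4$; for a pair, $c'=0$. These cover a fraction $O(\mu^{13}/\Lambda)<1$ of $[\Lambda,2\Lambda]^2$.
\end{proof}

\subsection{Determine the waves from their free data}

The free datum on the carrier $j$ is a \emph{profile} $f_j(z)$, with $f_{-j}=\overline{f_j}$. It defines
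\[
w_j=\e_{\xi_j(\zeta)}[f_j],\qquad w=\sum_jw_j .
\]
The symbol is bounded, because the time component of $\xi_j(\zeta)-\xi_j(0)$ is $O(N^4/\Lambda)$. Also $\Box w_j\approx0$. Every pump has the profile $\omega$, and $w_0$ denotes the sum of the pumps. The profiles of the signals are the unknowns.

The effect of the background $u$ is determined by transport equations.

\begin{lemma}\label{transport}
If $f_j=\cO(\varpi)$, there is $\hat w_j=\cO(\Lambda^C\delta^4\varpi)$, linear in $f_j$, such that
\[
(\Box-\cN'(u))(w_j+\hat w_j)\approx0 .
\]
\end{lemma}

\begin{proof}
Let $\xi=\xi_j(0)$. Then $w_j=\e_\xi b_0$ with $b_0=\cO_s(\varpi)$. We have
\[
\Box(\e_\xi g)=\e_\xi(2i\,\mathsf Lg+\Box g),\qquad\mathsf L=-\iota_j|\eta_j|\p_t+\eta_j\cdot\p_y ,
\]
and $\mathsf L$ is tangent to the generators. Define $\mathsf Mg=\e_\xi^{-1}\cN'(u)(\e_\xi g)$. This operator maps $\cO_s(\varpi)$ to $\cO_s(\Lambda^C\delta^4\varpi)$. Solve successively
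\[
2i\,\mathsf Lb_1=\mathsf Mb_0,\qquad2i\,\mathsf Lb_{n+1}=(\mathsf M-\Box)b_n\quad(n\ge1),\qquad b_n|_{t=0}=0\quad(n\ge1).
\]
Integration along the generators keeps $z$ fixed, preserves the class $\cO_s$, and gains $\Lambda^{-1}$. Hence $b_n=\cO_s(\Lambda^C\delta^4N^{1-n}\varpi)$. For $\hat w_j=\e_\xi(b_1+\dots+b_J)$, the left side in the statement equals $\Box w_j+\e_\xi(\Box-\mathsf M)b_J$.
\end{proof}

We put $\hat w=\sum_j\hat w_j$.

\subsection{Determine the quadratic terms}

For two distinct carriers, $2Q(w_i,w_j)$ has, up to $\approx$, the symbol $-iT_3(K,\xi_i,\xi_j)\e_K$ with $K=\xi_i+\xi_j$. Since $\xi_i,\xi_j$ are null, \eqref{T3} gives
\begin{equation}\label{vertex}
T_3(K,\xi_i,\xi_j)=a(K)\big(\kappa\,a(\xi_i)a(\xi_j)+K\cdot K\big).
\end{equation}
Let $Q^\sharp(w)$ be the sum of the terms $2Q(w_i,w_j)$ over all pairs in the sense of Section 3.3. It is linear in the signals. We keep these terms and remove all the others.

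\begin{lemma}\label{quad}
There is $B(w)$, quadratic in the profiles, with $\Box B(w)\approx Q(w,w)-Q^\sharp(w)$. The term $B_{ij}$ coming from $f_i=\cO(\varpi_i)$ and $f_j=\cO(\varpi_j)$ has $y$-frequency $\eta_i+\eta_j$. It is the sum of a function in $\cO(\Lambda^C\varpi_i\varpi_j)$ and a function of $z$ alone whose derivative lies in that class.
\end{lemma}

\begin{proof}
There are three cases.

\emph{Two distinct members of one triad.} We use the symbol
\begin{equation}\label{bound}
i\,\frac{T_3(\xi_i+\xi_j,\xi_i,\xi_j)}{(\xi_i+\xi_j)\cdot(\xi_i+\xi_j)}\,\e_{\xi_i+\xi_j}.
\end{equation}
The denominator has modulus $\gtrsim\Lambda/\mu$, as is shown in \eqref{sj} below.

\emph{Opposite carriers.} Put $\xi=\xi_j(\zeta_1)$, $\xi'=\xi_{-j}(\zeta_2)$ and $K=\xi+\xi'$. Then $K=(\zeta_1+\zeta_2)\widehat K$, where
\[
\widehat K=\Big(\frac{\iota_j(\zeta_1-\zeta_2)}{(|\eta_j|^2+\zeta_1^2)^{1/2}+(|\eta_j|^2+\zeta_2^2)^{1/2}},\ 0,\ 1\Big),
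\qquad\widehat K\cdot\widehat K=1+O_*(\Lambda^{-2}).
\]
So the symbols $g_\sigma=-\widehat K_\sigma T_3(\widehat K,\xi,\xi')\e_K/(\widehat K\cdot\widehat K)$, for $\sigma=0,z$, are holomorphic and $O(\Lambda^C)$. Write $\mathsf g_\sigma(t,z)=g_\sigma[f_j,f_{-j}]$. The symbol identities give
\[
\p_z\mathsf g_0\approx\p_t\mathsf g_z,\qquad-\p_t\mathsf g_0+\p_z\mathsf g_z\approx2Q(w_j,w_{-j}).
\]
We take $B_{j,-j}=\int_0^t\mathsf g_0(t',z)\,dt'+\int_0^z\mathsf g_z(0,\tilde z)\,d\tilde z$. Then $\p_tB_{j,-j}=\mathsf g_0$ and $\p_zB_{j,-j}\approx\mathsf g_z$.

\emph{All remaining terms, including $i=j$.} Their $y$-frequency has length greater than $\mu$ by Lemma \ref{carriers}. We apply $G$.
\end{proof}

\subsection{Compute the low frequency interactions}

The effective cubic term is
\[
\cC(w)=2Q(w,B(w))+Q_3(w).
\]
The \emph{output} $\mathcal I_k$ of the group attached to $k$ is defined as follows. For a pair it is the corresponding term of $Q^\sharp(w)$. For a triad it is the part of $\cC(w)$ which is linear in each of the three members.

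\begin{lemma}\label{symbol}
Let the signal of the group have profile $f=\cO(\varpi)$. Let $l=1$ for a pair and $l=2$ for a triad. There is a constant $\gamma_k$ with $1\le|\gamma_k|\le\Lambda^C$ such that
\[
\mathcal I_k\approx\gamma_k\e_kF_k(D)(\omega^lf)+\cO\big(|\gamma_k|N^C\Lambda^{-1/2}\omega^l\varpi\big).
\]
\end{lemma}

\begin{proof}
By \eqref{calc}, it suffices to show that the symbol of $\mathcal I_k$ is
\[
\gamma_k\e_k\Big(F_k\big(\textstyle\sum\zeta_j\big)+O_*(\Lambda^{-1/2})\Big)\qquad\text{for }|\zeta_j|<N^2,
\]
where the error also satisfies this bound after $t$-differentiation.

Write $\xi_j$ for the covectors of the group, $K$ for their sum, $a_j=a(\xi_j)$ and $A=a(K)=\sum a_j$. Then $|a_j|$ is comparable to $\Lambda$, and the relative variation of $a_j$ in $\zeta_j$ is $O_*(\Lambda^{-1})$. By Lemma \ref{carriers}, $K=O(N^C)$, and $\e_K/\e_k-1$ is $O_*(\Lambda^{-1/2})$ together with its $t$-derivatives. For a pair, the claim now follows from \eqref{vertex}, with $\gamma_k=-i\kappa a_1a_2|_{\zeta=0}$.

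Consider a triad. Put $\Pi=a_1a_2a_3$ and $L_j=\xi_j/a_j$.

\emph{Step 1: the geometry of the triad.} By construction $L_j-L=O_*(\Lambda^{-1/2})$, and the $z$-component of $L_j-L$ is $O_*(\Lambda^{-1})$. Also $a(L_j-L)=0$. Since $L$ and $L_j$ are null,
\[
L\cdot(L_j-L)=L\cdot L_j=-\tfrac12(L_j-L)\cdot(L_j-L)=O_*(\Lambda^{-1}).
\]
It follows that
\[
L_j=L+\vartheta_je+O_*(\Lambda^{-1}),\qquad\vartheta_j=O_*(\Lambda^{-1/2}),\qquad L\cdot L_j=-\tfrac12\vartheta_j^2+O_*(\Lambda^{-3/2}).
\]
Let $\varrho_j=K\cdot(L_j-L)=\vartheta_jK_e+O_*(\Lambda^{-1})$. From $\sum a_jL_j=K$ we obtain
\begin{equation}\label{moments}
\sum a_j\varrho_j=K\cdot K-A\nu,\qquad\sum a_j\varrho_j^2=-2\nu K_e^2+O_*(\Lambda^{-1/2}).
\end{equation}
By \eqref{lambda}, $|\nu|\gtrsim\mu^{-1}$. Hence
\begin{equation}\label{sj}
s_j:=(K-\xi_j)\cdot(K-\xi_j)=K\cdot K-2a_j(\nu+\varrho_j),\qquad|s_j|\gtrsim\Lambda/\mu .
\end{equation}
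These are the denominators in \eqref{bound}.

\emph{Step 2: the exact symbol.} By \eqref{vertex} and \eqref{bound}, the symbol of $\mathcal I_k$ is $\mathfrak c\,\e_K$, where
\[
\mathfrak c=\sum_jT_3(K,\xi_j,K-\xi_j)\,(A-a_j)\Big(\frac{\kappa\Pi}{a_js_j}+1\Big)+T_4(K,\xi_1,\xi_2,\xi_3).
\]
From \eqref{T3} and $2K\cdot\xi_j=K\cdot K-s_j$ we get
\[
T_3(K,\xi_j,K-\xi_j)=(A-a_j)(\kappa Aa_j-s_j)+A\,K\cdot K .
\]
The last term contributes $O_*(\Lambda^2)$ to $\mathfrak c$. Therefore
\begin{equation}\label{exact}
\mathfrak c=\sum_j(A-a_j)^2\Big(\frac{\kappa^2A\Pi}{s_j}+\kappa Aa_j-\frac{\kappa\Pi}{a_j}-s_j\Big)+T_4(K,\xi_1,\xi_2,\xi_3)+O_*(\Lambda^2).
\end{equation}

\emph{Step 3: the cancellation.} All identities in this step hold up to $O_*(\Lambda^{-1/2})$. By \eqref{sj},
\[
\frac{(A-a_j)^2}{s_j}=-\frac{a_j}{2(\nu+\varrho_j)}+\frac A\nu-\frac{K\cdot K}{4\nu^2}.
\]
Expanding in $\varrho_j$ to second order and using \eqref{moments},
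\[
\sum_j\frac{a_j}{\nu+\varrho_j}=\frac A\nu-\frac{K\cdot K-A\nu}{\nu^2}-\frac{2K_e^2}{\nu^2}.
\]
Consequently
\[
\sum_j\frac{(A-a_j)^2}{s_j}=\frac{2A}\nu+\frac{K_e^2-\frac14K\cdot K}{\nu^2}.
\]
Since $\sum a_j=A$, we have $\Pi^{-1}\sum a_j^3=3$. The other three sums in \eqref{exact}, divided by $\Pi$, are thus
\[
\frac{\kappa A}\Pi\sum(A-a_j)^2a_j=3\kappa A,\qquad
-\kappa\sum\frac{(A-a_j)^2}{a_j}=5\kappa A,\qquad
-\frac1\Pi\sum(A-a_j)^2s_j=6\nu .
\]
By \eqref{T4}, the term $T_4/\Pi$ equals $\alpha_0A+\beta_0\nu$. Adding up and comparing with \eqref{F}, we find $\mathfrak c/\Pi=F(K)/\nu^2$.

By Lemma \ref{carriers}, we may replace $K$ by $(\tau,\eta,\sum\zeta_j)$, and then $\nu=-L_0\lambda$. The claim follows with $\gamma_k=\Pi|_{\zeta=0}/(L_0\lambda)^2$.
\end{proof}

\subsection{Determine the free data of the signals}

We now solve the equation linearized around the pumps. The derivative of $\cC$ at $w_0$ is denoted by $\cC'(w_0)$.

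\begin{lemma}\label{control}
Let $R=\cO(r\omega^2)$ be real, where $r>0$ is a constant. There are a field $w^{(2)}$ of signals of pairs with profiles $\cO(N^Cr\omega)$, a field $w^{(3)}$ of signals of triads with profiles $\cO(N^Cr\omega/\delta)$, and a function $\dot h=\cO(\Lambda^Cr\omega^2)$, such that
\[
\Box\dot h-Q^\sharp(w_0+w^{(2)})-\cC'(w_0)w^{(3)}=R+\cO(N^{-1}r\omega^2).
\]
\end{lemma}

\begin{proof}
Let $R_k=\cO(r\omega^2)$ be the coefficients given by Lemma \ref{high}.

\emph{Step 1: move the timelike modes into $Z'$.} For timelike $k$, both functions
\[
g_\pm(z)=\zeta_k^{-1}\int_{\pm\infty}^z\sin\big(\zeta_k(z-\tilde z)\big)R_k(\tilde z)\,d\tilde z
\]
solve $(\zeta_k^2-D^2)g=R_k$. They are convolutions, so derivatives may be placed on $R_k$. By the shape of $\omega$, we get $g_-=\cO(r\omega^2)$ for $z\le z''$ and $g_+=\cO(r\omega^2)$ for $z\ge z'$. Take a cutoff $\chi=\cO(1)$ which equals $1$ for $z\le z'$ and $0$ for $z\ge z''$. Put
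\[
g_k=\chi g_-+(1-\chi)g_+,\qquad\widetilde R_k=R_k-(\zeta_k^2-D^2)g_k .
\]
Then $\widetilde R_k=\cO(N^2r\omega^2)$ is supported in $Z'$. For spacelike $k$, put $g_k=0$ and $\widetilde R_k=R_k$.

\emph{Step 2: choose the profiles.} The polynomial $F_k(\zeta)F_k(-\zeta)$ is even. Hence it equals $\Delta_k+(\zeta^2-\zeta_k^2)H_k(\zeta)$, where $H_k$ is a polynomial with coefficients $O(N^C)$. Define
\[
Y_k=-(\gamma_k\Delta_k)^{-1}F_k(-D)\widetilde R_k,\qquad\tilde g_k=\Delta_k^{-1}H_k(D)\widetilde R_k .
\]
Then
\[
(\zeta_k^2-D^2)(g_k+\tilde g_k)-\gamma_kF_k(D)Y_k=R_k .
\]
By Lemma \ref{nonzero}, $\gamma_kY_k$ and $\tilde g_k$ are $\cO(N^Cr\omega^2)$. Give the signal attached to $k$ the profile $Y_k/\omega^l$, with $l$ as in Lemma \ref{symbol}. For a triad this profile is supported in $Z'$, where $\omega\ge\delta/4$. So the profiles obey the stated bounds.

\emph{Step 3: the remaining terms.} The function $\cC'(w_0)w^{(3)}$ consists of the outputs of the triads and a remainder $\cC^{\rm hi}=\cO(\Lambda^Cr\omega^2)$. By Lemma \ref{carriers}, $\cC^{\rm hi}$ has only $y$-frequencies of length greater than $\mu$. Put
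\[
\dot h=\sum_{k\in\cK}\big(\e_k(g_k+\tilde g_k)+\mathrm{c.c.}\big)+GR+G\cC^{\rm hi}.
\]
By Lemmas \ref{high} and \ref{symbol}, the error in the equation is
$\cO\big((N^C\Lambda^{-1/2}+\Lambda^CN^{-J})r\omega^2\big)$. Here the sum over $\cK$ has cost only a factor $O(N^9)$. The choice of $b$ and \eqref{small} finish the proof.
\end{proof}

\subsection{Proof of Proposition \ref{shield}}

\emph{Step 1: the ansatz.} We look for
\[
W=w+\hat w+B(w)+h .
\]
By Lemmas \ref{transport} and \ref{quad}, for profiles of size $\cO(1)$,
\begin{equation}\label{reduce}
P(u+W)-P(u)+E=\cE(w,h)+\cO(\Lambda^CN^{-J}),
\end{equation}
where
\begin{align*}
\cE(w,h)&=E+\Box h-Q^\sharp(w)-\cC(w)-\cR(w,h),\\
\cR(w,h)&=\cN(u+W)-\cN(u)-\cN'(u)(w+\hat w)-Q(w,w)-\cC(w).
\end{align*}
Put $W_1=\hat w+B+h$. By Taylor's formula, $\cR$ is a sum of divergences of products of the types
\begin{equation}\label{types}
u\,(B+h),\qquad w\,(\hat w+h),\qquad W_1^2,\qquad W_1W^2,\qquad uW^2,\qquad W^4 .
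\end{equation}
Each factor stands for its gradient. A factor $W$ may be replaced by $w$, and the coefficients are smooth functions of $\p u$ and $\p W$.

Call $(w,h)$ \emph{admissible} if the signals have profiles $\cO(\Lambda^C\delta\omega)$ and $h=\cO(\Lambda^C\delta\omega^2)$. Consider two admissible choices whose profiles differ by $\cO(\Lambda^Cr\omega/\delta)$ and whose functions $h$ differ by $\cO(\Lambda^Cr\omega^2)$. Up to factors $\Lambda^C$, the gradients satisfy the following bounds in the class $\cO$:
\[
\begin{array}{c|ccccc}
&u&w,\ W&W_1&\hat w+h&B+h\\\hline
\text{size}&\delta^4&\omega&\delta\omega&\delta^2\omega&\omega^2\\
\text{difference}&0&r\omega/\delta&r\omega&r\delta\omega&r\omega^2/\delta
\end{array}
\]
Insert these in \eqref{types} and use $\omega\le\delta$. We get
\begin{equation}\label{rem}
\cR=\cO(\Lambda^C\delta^2\omega^2),\qquad\text{and the two values of $\cR$ differ by }\cO(\Lambda^C\delta r\omega^2).
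\end{equation}
If $\dot w$ is the difference of the two fields $w$, then likewise
\begin{equation}\label{cub}
\cC(w+\dot w)-\cC(w)=\cC'(w_0)\dot w+\cO(\Lambda^C\delta r\omega^2),
\end{equation}
because each remaining term contains $\dot w$ and a second signal.

\emph{Step 2: the iteration.} Start with $w=w_0$ and $h=G\cC(w_0)=\cO(\Lambda^C\omega^3)$. This is admissible, and $Q^\sharp(w_0)=0$. By Lemma \ref{carriers}, all $y$-frequencies of $\cC(w_0)$ have length greater than $\mu$. So \eqref{rem} gives $\cE=\cO(r_0\omega^2)$, with $r_0=\Lambda^C\delta^2$.

Suppose that $(w,h)$ is admissible and $\cE=\cO(r\omega^2)$, with $r\le r_0$. Apply Lemma \ref{control} to $R=-\cE$. Add $w^{(2)}+w^{(3)}$ to $w$, and add $\dot h$ to $h$. The increments obey the admissibility bounds with an exponent that depends only on the one in $r_0$. So this exponent does not grow during the iteration.

We have $\cC'(w_0)w^{(2)}=\cO(\Lambda^Cr\omega^3)$. Together with \eqref{rem}, \eqref{cub} and \eqref{small}, this shows that the new value of $\cE$ is $\cO(N^{-1}r\omega^2)$. After $J$ steps, the right side of \eqref{reduce} is $\cO(\Lambda^CN^{-J})$.

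\emph{Step 3: localization.} By Lemma \ref{quad}, $W=W'+W''(z)$, where $W'$ and $\p_zW''$ are $\cO(\Lambda^C\omega)$. Take a cutoff $\chi_1(z)=\cO(1)$, equal to $1$ within distance $d/6$ of $Z'$ and supported within distance $d/5$ of $Z'$. Replace $W$ by $\chi_1W'+\int_0^z\chi_1\p_zW''$. This changes $\p W$ by $\cO(\Lambda^Ce^{-\sqrt N/6})$, and it gives 1).

Near the support of $\chi_1$ the function $u$ was not modified, so $P(u)=E$ there, and 2) follows from \eqref{reduce}. In the rest of $Z$, the original $u$ satisfies $P(u+W)=E=0$.

\emph{Step 4: the lower bound.} For $z\in Z'$ we have $\p_t(u+W)=\p_tw_0+\cO(\Lambda^C\delta^2)$. Fix a pump $j$. Take a bump function $\varphi\ge0$ supported in $\mathfrak B$, with $\int\varphi=1$ and $\varphi=\cO_s(N^3)$. Integrate $\p_t(u+W)$ against $\varphi\,\overline{\e_{\xi_j(0)}}$ in $(t,y)$.

The pump $j$ contributes $i\iota_j|\eta_j|\,\omega(z)(1+o(1))$. The $y$-frequency of any other pump differs from $\eta_j$ by more than $\mu=N^3$. Integration by parts in $y$ shows that these pumps contribute $o(\Lambda\delta)$ in total. So the integral has modulus $\gtrsim\Lambda\delta$ for every $z\in Z'$. Since $\|\varphi\|_{L^2}\lesssim N^{3/2}$ and $|Z'|\gtrsim N^{-1/2}$, we obtain 3). \qed

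\section{Construct the solution from infinitely many layers}

\subsection{Add one layer to an exact solution}

We say that $\phi$ has \emph{frequency at most $N$} if the Fourier transform of $\p\phi(0)$ is supported in the ball of radius $N$. We keep $b$ from Section \ref{layer}, and we enlarge $q_0$ so that $q_0\ge20(6b+1)$.

\begin{proposition}\label{step}
For each $q\ge q_0$ there is $N_*(q)$ with the following property. Let $N\ge N_*(q)$, $N'=N^{2b}$, $z_0\in\R$ and $N^{-1/2}\le d\le1$. Let $\phi$ be a solution of \eqref{P} of frequency at most $N$, with
\[
|\phi|_3\le\varepsilon_0/2,\qquad[\phi]_{[z_0,\infty)}\le N^{-q}.
\]
Then there is a solution $\phi'$ of frequency at most $N'$ such that
\begin{itemize}
\item[1)] $|\phi'-\phi|_0\le N^{-q/20}$;
\item[2)] $[\phi']_{[z_0+d,\infty)}+[\phi'-\phi]_{(-\infty,z_0]}\le(N')^{-q-1}$;
\item[3)] $\|\p\phi'\|_{L^2(\mathfrak B\times[z_0,z_0+d])}\ge N^{-q}$ for every ball $\mathfrak B\subset I\times\T^2$ of radius $1/N$.
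\end{itemize}
\end{proposition}

\begin{proof}
By (C1), $\|\phi\|_m\lesssim N^m$ for every $m$, with constants independent of $\phi$. Interpolate this with the smallness assumption on $I\times\T^2\times[z_0,z_0+1]$, and use Sobolev's inequality. We get
\[
|\p^\alpha\p\phi|\lesssim N^{-q/2+|\alpha|+3}
\]
on that set. After subtracting a constant, $\phi=\cO_s(\delta^4)$ there.

Take the cutoff $\chi$ from the proof of Lemma \ref{control}. Then $u=\chi\phi$ satisfies the hypotheses of Proposition \ref{shield}. Let $W$ be given by that proposition, with $J$ so large that $\Lambda^CN^{-J}\le(N')^{-q-2}$. Put $\tilde\phi=\chi\phi+W$. Then
\[
\p\tilde\phi=\p\phi\ \text{ for }z\le z_0,\qquad\p\tilde\phi=0\ \text{ for }z\ge z_0+d,\qquad
\sup_t\|P(\tilde\phi)\|_{L^2}\lesssim(N')^{-q-2}.
\]
Moreover, $\|\tilde\phi\|_3\le\|\phi\|_3+o(1)$ and $|\tilde\phi|_m\lesssim\Lambda^m$ for every $m$. By \eqref{small}, $|\tilde\phi-\phi|_0\lesssim\Lambda^C\delta\le N^{-1}N^{-q/20}$.

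Define the data of $\phi'$ by projecting those of $\tilde\phi$ to frequencies at most $N'=\Lambda^2$. The projection fixes the data of $\phi$, so 1) holds. It follows that $|\phi'-\phi|_3\lesssim N^{6b-q/20}\le N^{-1}$, and (C1) provides $\phi'$.

Finally $|\phi'-\tilde\phi|_0\lesssim\Lambda^{-m}$ for every $m$. So (C2) gives $\|\phi'-\tilde\phi\|_0\lesssim(N')^{-q-2}$. This proves 2), and 3) follows from Proposition \ref{shield}. Only finitely many derivatives enter these last estimates, and their constants depend only on $q$. Hence so does $N_*$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Put
\[
N_0=\varepsilon^{-1/(2q_0)},\qquad N_{j+1}=N_j^{2b},\qquad z_j=-2^{-j}d_* .
\]
For small $\varepsilon$ we have $N_0\ge N_*(q_0)$, and $z_{j+1}-z_j\ge N_j^{-1/2}$ for all $j$. Define
\[
q_{j+1}=\begin{cases}q_j+1&\text{if }N_{j+1}\ge N_*(q_j+1),\\ q_j&\text{otherwise.}\end{cases}
\]
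Then $N_j\ge N_*(q_j)$ for all $j$, and $q_j\to\infty$.

Let $\phi_0$ be the solution whose data are those of $\varepsilon\psi$, projected to frequencies at most $N_0$. By (C1), $\|\phi_0\|_3\lesssim\varepsilon$, so $\|\phi_0\|_0\le\varepsilon^{1/2}=N_0^{-q_0}$. Since $\p\psi(0)\in H^\infty$ and $P(\varepsilon\psi)=O(\varepsilon^2)$ in $L^2$, (C2) gives $\|\phi_0-\varepsilon\psi\|_0\lesssim\varepsilon^2$.

Apply Proposition \ref{step} successively on the intervals $[z_j,z_{j+1}]$. We obtain solutions $\phi_j$ of frequency at most $N_j$, with
\[
[\phi_j]_{[z_j,\infty)}\le N_j^{-q_j},\qquad|\phi_{j+1}-\phi_j|_m\lesssim_mN_j^{2bm-q_j/20}.
\]
For $m=3$ the sum of the right sides is $O(N_0^{-1})$. So $|\phi_j|_3\le\varepsilon_0/2$ throughout, and the induction continues.

Since $q_j\to\infty$, the data converge in every $H^m$. By (C1), (C2) and interpolation, $\p\phi_j$ converges in every norm $\|\cdot\|_m$ to the gradient of a smooth solution $\phi$. It satisfies $\|\phi\|_3\lesssim\varepsilon+N_0^{-1}$. Also $\p\phi=0$ for $z\ge0$, and we normalize $\phi$ to vanish there. This proves 1).

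By part 2) of Proposition \ref{step},
\begin{equation}\label{tail}
[\phi-\phi_j]_{(-\infty,z_j]}\le\sum_{i\ge j}N_{i+1}^{-q_i-1}\lesssim N_{j+1}^{-q_j-1}.
\end{equation}
For $j=0$ the right side is at most $\varepsilon^b\le\varepsilon^2$. This proves 3).

Finally, use \eqref{tail} with $j+1$ in place of $j$, together with part 3) of Proposition \ref{step}. For all large $j$ and every ball $\mathfrak B\subset I\times\T^2$ of radius $1/N_j$,
\[
\|\p\phi\|_{L^2(\mathfrak B\times[z_j,z_{j+1}])}\ge N_j^{-q_j}-O\big(N_{j+2}^{-q_{j+1}-1}\big)>0 .
\]
Every neighborhood of a point of $M\cap\{z=0\}$ contains such a set. This proves 2), and Theorem \ref{main} follows. \qed

\end{document}
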